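\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
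\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quartic forms with vanishing $J$-invariant]{Two-term asymptotics for binary quartic forms with vanishing $J$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $\GL_2(\bZ)$-classes of integral binary quartic forms with $J=0$ and absolute discriminant at most $X$. For the irreducible forms of each of the three real signatures we obtain main terms of orders $X^{1/3}\log X$ and $X^{1/3}$, with error $O_\ep(X^{11/36+\ep})$. We also count the reducible forms. This settles two problems left open by Xiao, who treated totally real forms with error $O(X^{1/3})$, and it corrects the leading constant in that case. The power saving comes from a mean value theorem for representations by binary quadratic forms of varying discriminant.
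\end{abstract}

\maketitle

\section{Introduction}

Consider a binary quartic form
\[F(x,y)=a_4x^4+a_3x^3y+a_2x^2y^2+a_1xy^3+a_0y^4\in\bZ[x,y].\]
The group $\GL_2(\bZ)$ acts on such forms by linear changes of variable $F\mapsto F_\gamma$. The two basic invariants are
\begin{align*}
I(F)&=12a_4a_0-3a_3a_1+a_2^2,\\
J(F)&=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_0a_3^2-2a_2^3,
\end{align*}
and the discriminant is $\Delta(F)=(4I(F)^3-J(F)^2)/27$. Our subject is the set of integral orbits on the cubic hypersurface $J=0$.

For $i=0,1,2$, let $N^{(i)}(X)$ be the number of $\GL_2(\bZ)$-classes of forms $F$ that are irreducible over $\bQ$, have exactly $4-2i$ real linear factors, and satisfy $J(F)=0$ and $0<|\Delta(F)|\le X$. Define $N^{(i)}_{\rm red}(X)$ in the same way for reducible forms. The formulae are simplest in terms of
\[Y=(X/4)^{1/3},\qquad \fz=\zeta(2)/\zeta(3).\]

Xiao \cite[Theorem 1.1]{Xiao} gave a formula of the shape $cX^{1/3}\log X+O(X^{1/3})$ for totally real forms. He left open the other two signatures, and he predicted a secondary term of order $X^{1/3}$ in \cite[Section 8]{Xiao}. Our main theorem deals with both questions.

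\begin{theorem}\label{MT}
For $i=0,1,2$ and every $\ep>0$ we have
\[N^{(i)}(X)=A_iY\log Y+B_iY+O_\ep\bigl(X^{11/36+\ep}\bigr),\]
where
\[A_0=\frac{2\zeta(2)}{7\zeta(3)},\qquad A_1=A_2=\frac{3\zeta(2)}{4\zeta(3)}+\frac3{16},\]
and the constants $B_i$ are given by \eqref{Bi}.
\end{theorem}

Reducible forms are not negligible in this problem.

\begin{theorem}\label{MT2}
There are constants $B_0',B_1'$ such that
\begin{align*}
N^{(0)}_{\rm red}(X)&=\tfrac{13}{14}\fz\,Y\log Y+B_0'Y+O_\ep\bigl(X^{11/36+\ep}\bigr),\\
N^{(1)}_{\rm red}(X)&=\tfrac{9}{7}\fz\,Y\log Y+B_1'Y+O_\ep\bigl(X^{11/36+\ep}\bigr).
\end{align*}
Moreover $N^{(2)}_{\rm red}(X)\ll_\ep X^{1/6+\ep}$.
\end{theorem}

When $J(F)=0$, the Hessian of $F$ is proportional to the square of an integral quadratic form. As in \cite{Xiao}, let $M(X)$ count the irreducible classes with $|\Delta(F)|\le X$ for which this quadratic form is reducible.

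\begin{theorem}\label{MT3}
With $B^\star$ as in \eqref{Mdef}, we have
\[M(X)=\left(\tfrac{5}{14}\fz+\tfrac38\right)Y\log Y+2B^\star Y+O_\ep\bigl(X^{1/4+\ep}\bigr).\]
\end{theorem}

\begin{remark}
Our leading constants differ from those printed in \cite{Xiao}. As a coefficient of $Y\log Y$, the constant in \cite[Theorem 1.1]{Xiao} is $\frac{36}7\fz=18A_0$. We find $A_0$ for irreducible forms and $\frac{17}{14}\fz$ for all forms. The factor $18=2\cdot2\cdot\frac32\cdot3$ can be traced to four places. The area of the ellipse in \cite[Theorem 6.1]{Xiao} is doubled. In \cite[Section 8.1]{Xiao}, quadratic forms are summed over $\SL_2(\bZ)$-classes instead of $\GL_2(\bZ)$-classes, the odd discriminants are given $\pi^2/21$ instead of $\pi^2/63$, and $\log X^{1/3}$ becomes $\log X$. The constant in \cite[Theorem 1.2]{Xiao} corresponds to $\fz/2=0.68\ldots$, but the two families $ax^4+by^4$ and $a(x^4+6x^2y^2+y^4)+b(x^3y+xy^3)$ already contribute $3/4$. Our proofs do not use the results of \cite{Xiao}.
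\end{remark}

Bhargava and Shankar \cite{BS} counted all binary quartic forms with bounded invariants. The orbits on the quadric $I=0$ were counted by Ruth \cite{Ruth} and Alp\"oge \cite{Alp} using the circle method. Tsang and Xiao \cite{TX,TX2} studied forms with reducible cubic resolvent, which include those with $J=0$, and wrote them as $h(u,v)$ for three binary quadratic forms $h,u,v$. This decomposition comes from the pencil of conics attached to $F$ (see \cite{Wood}). It also underlies the recent count of $D_4$-polynomials in boxes in \cite{ACDHK}.

We keep Xiao's plan of counting in two ways, and his use of Morales' formula \cite{Mor} together with the hyperbola method. Each form has $I(F)=-3mn$, where $m$ and $n$ are essentially the discriminants of two orthogonal quadratic forms $q$ and $h$. The pair $(q,h)$ carries a weight, which is a sum of genus characters of $q$ over factorizations $|m|=ab$, up to square factors. We sum over the largest of $a,b,|n|$. In each case the result is a coefficient sum of an Artin $L$-function whose image lies in the dihedral group $D_4$ of order $8$.

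When all three variables are near $Y^{1/3}$, the length of this sum is the square root of the conductor, and the functional equation saves nothing. The saving is supplied by Proposition \ref{variance}, in which we average over all binary quadratic forms of bounded discriminant. A large sieve for class group characters of varying imaginary quadratic fields was proved earlier by Ditchen \cite{Dit}. Our estimate is for special coefficients, and it allows discriminants of both signs.

We do not claim that the exponent $11/36$ is optimal. Under the Lindel\"of hypothesis the same proof gives $5/18$; see Remark \ref{lindelof}.

Throughout, implied constants may depend on $\ep$, whose value may change from line to line. We write $(a,b)$ for the greatest common divisor of two integers and $e(x)=e^{2\pi ix}$. For a non-square discriminant $D$ we put $L_D=\sum_{j\ge1}\left(\frac Dj\right)j^{-1}$.

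\section{Parametrizing quartic forms with $J=0$ by orthogonal pairs}

Let $V$ be the lattice of integral binary quadratic forms $g=g_2x^2+g_1xy+g_0y^2$, with the pairing
\[\langle g,g'\rangle=g_1g_1'-2g_2g_0'-2g_0g_2',\qquad \langle g,g\rangle=\Delta(g).\]
It has signature $(2,1)$. The action $g\mapsto g_\gamma/\det\gamma$ identifies $\PGL_2$ with its special orthogonal group, both over fields of characteristic zero and over $\bZ$. Put $\Gamma=\PGL_2(\bZ)$.

An \emph{orthogonal pair} is a pair $(g,g')\in V^2$ with $\langle g,g'\rangle=0$ and $\Delta(g)\Delta(g')\ne0$. Its stabilizer in $\SL_2(\bZ)$ is $\{\pm1\}$, and at most one of the two discriminants is negative. A \emph{class} of quadratic forms, or of pairs, always means an $\SL_2(\bZ)$-orbit.

Let $\cO$ be the quadratic ring of discriminant $D\neq0$, and regard quadratic forms as functions on $\cO$. The rational forms orthogonal to the norm form are
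\begin{equation}\label{gtheta}
g_\theta(z)=\Tr\left(\frac{\theta z^2}{2\sqrt D}\right)\quad(\theta\in\cO\otimes\bQ),\qquad\text{and}\quad \Delta(g_\theta)=\Nm\theta.
\end{equation}
Expanding in a basis of $\cO$ shows that $g_\theta$ is integral exactly when $\theta\in\cL$, where $\cL=2\cO$ for odd $D$ and $\cL=\bZ[\sqrt D]$ for even $D$. The same holds over $\bZ_p$.

We shall use the following case of \cite[Proposition 3.4]{ELMV}, which bounds the number of representations of a binary form by a ternary form. \emph{If $s^2$ is the largest square dividing both $D$ and $E$, then there are $O(s|DE|^\ep)$ classes of orthogonal pairs with discriminants $D,E$.}

\begin{lemma}\label{upper}
Let $x\ge1$. The number of classes of orthogonal pairs with discriminants $D,E$ is
\begin{enumerate}[\rm(i)]
\item $O(|Dx|^\ep x)$, if $D$ is given and $|E|\le x$;
\item $O(|Ddx|^\ep(d,D)^{1/2}x^{1/2})$, if $D$ and $d\geq1$ are given and $E=dj$, where the integer $j$ satisfies $|j|\le x$ and lies in a given class modulo rational squares;
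\item $O(x^{1/2+\ep})$, if $|DE|$ is a square not exceeding $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $s\le(D,E)$. For (ii), write $j=j_0l^2$ with $j_0$ square-free and sum the bound $s\le(d,D)^{1/2}|j_0|^{1/2}(l,D)$ over $l$. For (iii), note that each $s$ arises from $O(x^{1/2+\ep}s^{-2})$ pairs $D,E$.
\end{proof}

\subsection{Invariant forms}
For $u,v\in V$ put $\cF_{u,v}(s,t)=\Delta(su+tv)$ and
\[\cJ(u,v)=(u_2v_1-u_1v_2)x^2+2(u_2v_0-u_0v_2)xy+(u_1v_0-u_0v_1)y^2.\]
Then $\cJ(u,v)$ is orthogonal to $u$ and $v$, and $\Delta(\cF_{u,v})=4\Delta(\cJ(u,v))$. We call $(u,v)$ \emph{saturated} if it is a basis of a direct summand of $V$.

\begin{lemma}\label{perp}
Let $f\in V$ be primitive of discriminant $D\ne0$, and let $(u,v)$ be a basis of $f^\perp\subset V$. If $D$ is odd, then $\cF_{u,v}$ is $4$ times a primitive form of discriminant $D$. If $D$ is even, then $\cF_{u,v}$ is primitive of discriminant $4D$.
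\end{lemma}

\begin{proof}
No odd prime $p$ divides $\cF_{u,v}$, since $V/pV$ has no totally isotropic plane. The three minors occurring in $\cJ(u,v)$ are coprime, so $\cJ(u,v)=\pm2f$ for odd $D$ and $\cJ(u,v)=\pm f$ for even $D$. In the first case orthogonality to $f$ forces $u_1,v_1$ to be even, so $\cF_{u,v}/4$ is integral of odd discriminant $D$. In the second case $u_1,v_1$ are not both even, so $\cF_{u,v}$ takes an odd value.
\end{proof}

If $q$ is primitive and $16\mid\Delta(q)$, then completing the square shows that the odd values of $q$ lie in one class modulo $4$. They lie in one class modulo $8$ if $32\mid\Delta(q)$.

\begin{definition}
Let $q\in V$ be primitive, of non-zero discriminant, and not negative definite. We call $q$ \emph{admissible of odd type} if $\Delta(q)$ is odd, and then put $m(q)=\Delta(q)$ and $q^\dagger=4q$. We call $q$ \emph{admissible of even type} if $16\mid\Delta(q)$ and the odd values of $q$ are $1\bmod4$, and then put $m(q)=\Delta(q)/16$ and $q^\dagger=q$.
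\end{definition}

By Lemma \ref{perp}, if $(u,v)$ is saturated and $\cF_{u,v}$ is non-degenerate, then $\cF_{u,v}=q^\dagger$ for a unique admissible $q$. In both types $\Delta(q^\dagger)=16m(q)$.

For a positive divisor $a$ of $m=m(q)$, we have the genus character $\chi_a(q)=\left(\frac ra\right)$, where $r$ is any value of $q$ coprime to $a$. Choose $r$ positive, properly represented and coprime to $2m$. Then $\left(\frac mr\right)=1$, and one of $m,r$ is $1\bmod 4$. Quadratic reciprocity therefore gives
\begin{equation}\label{recip}
\chi_{|m|}(q)=1.
\end{equation}

The next lemma is a version, for saturated pairs, of a formula of Morales \cite{Mor}. We prove it in the normalization that we need.

\begin{lemma}\label{morales}
Let $q$ be admissible. The number of $\Gamma$-orbits of saturated pairs $(u,v)$ with $\cF_{u,v}=q^\dagger$ is
\[\nu(q)=\prod_{p\mid m(q)}\bigl(1+\chi_p(q)\bigr).\]
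\end{lemma}

\begin{proof}
Let $\nu_p$ be the corresponding number of $\PGL_2(\bZ_p)$-orbits. We first show that the global number is $\prod_p\nu_p$. This is clear if some $\nu_p$ vanishes. Otherwise a rational pair with invariant form $q^\dagger$ exists by Hasse--Minkowski, since $q$ is not negative definite. By Witt's theorem, $\PGL_2$ acts simply transitively on such pairs over $\bQ$ and over each $\bQ_p$. The claim follows because $\Gamma\backslash\PGL_2(\bQ)$ is the restricted product of the sets $\PGL_2(\bZ_p)\backslash\PGL_2(\bQ_p)$.

Over $\bZ_p$, the forms of a given unit discriminant $r$ make up one $\SL_2(\bZ_p)$-orbit. It contains the norm form of the \'etale algebra $\cO$ of discriminant $r$, whose stabilizer in $\PGL_2(\bZ_p)$ is $\cO^\times/\bZ_p^\times$. By \eqref{gtheta}, the orthogonal complement of this form is isometric to $(\cO,4\Nm)$. A unit $z$ acts on the complement by $z/\bar z$, which runs over all units of norm one.

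Put $m=m(q)$, and suppose that $p$ is odd or that $q$ has even type. After a change of basis, $q^\dagger=rs^2-(4m/r)t^2$, where $r$ is a unit and $r\equiv1\pmod4$ if $p=2$. We may take $u$ to be the norm form of $\cO$. Then $\nu_p$ counts the elements of $\cO\setminus p\cO$ of norm $-m/r$, modulo units of norm one. This number is $1$ if $p\nmid m$ and $1+\left(\frac rp\right)$ if $p\mid m$.

Finally let $p=2$ and let $q$ have odd type. Then $u_1,v_1$ are even and $\cJ(u,v)/2$ has unit discriminant $m$, so we may take it to be a norm form. The pair $(u,v)$ is then a basis of $\cO$, of prescribed determinant, in which $\Nm$ becomes $q$. Such bases exist and are permuted transitively by the units of norm one. Hence $\nu_2=1$.
\end{proof}

\subsection{Quartic forms}
We view $\Sym^2(V\otimes\bQ)$ as the space of self-adjoint operators on $V\otimes\bQ$, with $uv$ acting by $g\mapsto\frac12(\langle g,u\rangle v+\langle g,v\rangle u)$. Let $e_1,e_2,e_3$ be the basis $x^2,xy,y^2$ of $V$. The unique operator of trace zero that multiplies out to $F$ is
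\[\widetilde F=a_4e_1^2+a_3e_1e_2+\frac{a_2}3(e_1e_3+2e_2^2)+a_1e_2e_3+a_0e_3^2.\]
A direct calculation shows that its characteristic polynomial is the cubic resolvent
\begin{equation}\label{resolvent}
t^3-\tfrac13I(F)t+\tfrac1{27}J(F).
\end{equation}

Now let $F$ be integral with $J(F)=0$ and $I(F)\ne0$. Then $3\mid a_2$, so $\widetilde F$ is integral, and it has rank two. Its image meets $V$ in a direct summand $f^\perp$, with $f$ primitive of non-zero discriminant. For any basis $(u,v)$ of $f^\perp$ there is a unique $h\in V$ with
\begin{equation}\label{outer}
\widetilde F=h(v,-u).
\end{equation}
The trace of the right side is $-\frac12\langle\cF_{u,v},h\rangle$, and its determinant on $f^\perp$ is $\Delta(\cF_{u,v})\Delta(h)/16$. Write $\cF_{u,v}=q^\dagger$, $m=m(q)$ and $n=\Delta(h)$. Then $(q,h)$ is an orthogonal pair, the integers $m,n$ depend only on the class of $F$, and
\begin{equation}\label{Imn}
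I(F)=-3mn,\qquad\Delta(F)=-4(mn)^3.
\end{equation}
Thus $|\Delta(F)|\le X$ if and only if $|mn|\le Y$. Let $\Gamma_F$ be the stabilizer of $F$ in $\Gamma$. We call $1/|\Gamma_F|$ the \emph{mass} of the class of $F$.

\begin{proposition}\label{mass}
The classes of quartic forms with given $m,n$ have total mass $\frac14\sum\nu(q)$. The sum is over classes of orthogonal pairs $(q,h)$ with $q$ admissible, $m(q)=m$ and $\Delta(h)=n$.
\end{proposition}

\begin{proof}
Consider the triples $(u,v,h)$ with $(u,v)$ saturated, $\langle\cF_{u,v},h\rangle=0$, and the given $m,n$. The group $\Gamma\times\GL_2(\bZ)$ acts on them, the second factor by change of basis in \eqref{outer}. Each factor acts freely. The quotient by $\GL_2(\bZ)$ is the set of forms $F$. By Lemma \ref{morales}, the quotient by $\Gamma$ has $\nu(q)$ points above each pair $(q,h)$, and $\GL_2(\bZ)$ acts on these pairs by substitution. Now count the orbits of $\Gamma\times\GL_2(\bZ)$ in these two ways, weighting each by the inverse order of its stabilizer. The index of $\SL_2(\bZ)$ gives one factor $\frac12$, and the stabilizer $\{\pm1\}$ gives the other.
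\end{proof}

\begin{lemma}\label{types}
The form $F$ has $4$, $2$ or $0$ real linear factors according as the signs of $(m,n)$ are $(-,+)$, $(+,+)$ or $(+,-)$. We always have $|\Gamma_F|\le4$. If $-mn$ is not a square, then:
\begin{enumerate}[\rm(i)]
\item $F$ is reducible over $\bQ$ if and only if $n$ is a square;
\item $|\Gamma_F|=2$ if $|m|=1$, and $|\Gamma_F|=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m<0$, then $q$ is positive definite and $n>0$, so $F$ is a product of two real quadratics of positive discriminant. If $m,n>0$, then $\Delta(F)<0$. If $n<0$, then $h$ is definite and so is $F$.

If $n$ is a square, then $h$ factors and hence so does $F$. Otherwise $F$ is a multiple of $g\bar g$, where $g,\bar g$ are coprime conjugate quadratics over $\bQ(\sqrt n)$. So $F$ has no rational linear factor. A factorization into rational quadratics would give a second Galois-invariant pairing of the roots. Then \eqref{resolvent}, which equals $t(t^2+mn)$, would split over $\bQ$. This proves (i).

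An element of $\Gamma_F$ acts by $\pm1$ on each of the three eigenlines of $\widetilde F$ and has determinant one, so $|\Gamma_F|\le4$. If $-mn$ is not a square, two of these lines are conjugate. The only possible non-trivial element is then $g\mapsto-g+2\langle g,f\rangle f/\Delta(f)$. In the odd type $\langle V,f\rangle=\bZ$ and $\Delta(f)=m$. In the even type $\langle V,f\rangle=2\bZ$ and $\Delta(f)=4m$. So this map preserves $V$ exactly when $|m|=1$.
\end{proof}

\section{A mean value theorem for binary quadratic forms}

For a finitely supported function $w:\bZ\to\bC$ put
\[\|w\|=\sum_j|w(j+1)-w(j)|+\Bigl|\sum_jw(j)\Bigr|.\]
The sum $\sum_jw(dj)$ differs from $d^{-1}\sum_jw(j)$ by at most the variation of $w$. Hence $\|w(d\,\cdot)\|\le2\|w\|$ for all $d\ge1$.

\begin{definition}
A sequence $c$ has \emph{size at most $B$ at scale $M$} if it is a finite sum $\sum_ic_i$, where each $c_i$ is supported on the multiples of some integer $d_i\ge1$ in $[M,100M]$, and
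\[\sum_i\|c_i(d_i\,\cdot)\|\le B,\qquad\sum_nc^+(n)^2\le B^2,\qquad\text{where }c^+=\sum_i|c_i|.\]
\end{definition}

In that case $c(d\,\cdot)$ has size at most $2B$ at scale $M/d$.

Let $q\in V$ have non-zero discriminant and not be negative definite; it need not be primitive. Let $\Aut(q)$ be its stabilizer in $\SL_2(\bZ)$, and put $\Omega_q=\{z\in\bR^2:q(z)=1\}$. We measure length on $\Omega_q$ by the circular or hyperbolic angle, in coordinates where $q=z_1^2\pm z_2^2$. For vectors $z,v$ on which $q$ is positive, let $\vartheta(z,v)$ be the distance in $\Omega_q$ between their rays. It is infinite if they lie on different branches. Fix an even smooth function $\phi\ge0$ of integral $1$, supported in $[-\frac14,\frac14]$, and put
\[\Phi_q(z;c)=\sum_{\substack{v\in\bZ^2\text{ primitive}\\ q(v)>0}}c(q(v))\phi(\vartheta(z,v)),\qquad\cS_q(c)=\int_{\Aut(q)\backslash\Omega_q}|\Phi_q(z;c)|^2\,dz.\]

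\begin{proposition}\label{variance}
Let $Z\ge1$, and let $c$ have size at most $B$ at scale $M$. Summing over classes of such forms $q$, we have
\[\sum_{0<|\Delta(q)|\le Z}\cS_q(c)\ll(Z+M)^{1+\ep}B^2.\]
\end{proposition}

\begin{proof}
It suffices to treat $Z\le\pm\Delta(q)\le2Z$ for a fixed sign. Fix a small $\eta>0$. In the first two steps we assume that $M\le Z^{1-\eta}$.

\emph{Step 1: summation over $q$.} Since $\cS_q(c)\ge0$, we may insert a smooth majorant $W(D/Z)$, where $D=\Delta(q)$ and $W$ has compact support in one open half-line. Opening the square gives
\[\sum_{(q,v,v')/\SL_2(\bZ)}W(D/Z)\,c(n)\overline{c(n')}\,(\phi*\phi)(\vartheta(v,v')),\qquad n=q(v),\quad n'=q(v').\]
Put $y=\det(v,v')$ and $x=q(v+v')-n-n'$, so that $x^2-4nn'=Dy^2$. When $\vartheta=\vartheta(v,v')$ is finite, $x/(2\sqrt{nn'})$ equals $\cos\vartheta$ or $\cosh\vartheta$. Otherwise $x<0$. Hence
\[(\phi*\phi)(\vartheta)=\mathbf 1_{x>0}\,K\left(\frac{Dy^2}{4nn'}\right)\]
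for a fixed smooth function $K$ supported in $[-\frac12,\frac12]$. In particular $|y|\le y_0$ for some $y_0\asymp M/\sqrt Z$.

We may take $v=(1,0)$, so that $q$ has coefficients $n,q_1,q_0$. If $y=0$, then $v'=v$ and $q_1$ is taken modulo $2n$. There are $O(Z)$ choices of $(q_1,q_0)$ for each $n$, so these terms contribute $O(ZB^2)$.

If $y\ne0$, then $v'=(z,y)$, where $z$ runs over a reduced residue system modulo $y$. We have
\[n'=nz^2+q_1zy+q_0y^2,\qquad x=2nz+q_1y.\]
Given $n,n',y,z$, there are solutions $(q_1,q_0)$ exactly when $n'\equiv nz^2\pmod y$. They correspond bijectively to the $x$ in one residue class modulo $y^2$. As a function of $x$, the weight is supported on an interval of length $O(Zy^2/M)$, and its $j$-th derivative is $O_j((Zy^2/M)^{-j})$. Since $Z/M\ge Z^\eta$, Poisson summation replaces the sum over $x$ by $y^{-2}$ times the integral, with error $O_\eta(Z^{-100})$. Changing variable from $x$ to $D/Z$, we find that this main term is $G_y(nn')$, where
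\[G_y(t)=\frac Z{\sqrt t}\,G\bigl(y\sqrt{Z/t}\bigr),\qquad G(u)=\int\frac{W(s)K(su^2/4)}{4\sqrt{1+su^2/4}}\,ds.\]
The function $G$ is even, smooth and compactly supported. Detecting the congruence by additive characters, it remains to bound
\begin{equation}\label{offdiag}
\sum_{1\le y\le y_0}\frac1y\sum_{r\mid y}\ \sideset{}{^*}\sum_{j\bmod r}\ \sideset{}{^*}\sum_{z\bmod y}\ \sum_{n,n'}c(n)\overline{c(n')}\,e\left(\frac{j(nz^2-n')}r\right)G_y(nn'),
\end{equation}
where the stars indicate reduced residues.

\emph{Step 2: estimation of \eqref{offdiag}.} For each $r$ write $c=c_r^\sharp+c_r^\flat$, where $c_r^\sharp$ is the sum of the $c_i$ with $r\mid d_i$. Put $C_r=\sum_{r\mid n}c^+(n)$. Cauchy's inequality and the divisor bound give
\begin{equation}\label{Cr}
\sum_rC_r\ll Z^\ep M^{1/2}B,\qquad\sum_rrC_r^2\ll Z^\ep MB^2.
\end{equation}
For real $\xi$, partial summation gives
\[\sideset{}{^*}\sum_{j\bmod r}\Bigl|\sum_nc_r^\flat(n)n^{i\xi}e(jn/r)\Bigr|\ll(1+|\xi|)\sum_{i:\,r\nmid d_i}\ \sideset{}{^*}\sum_{j\bmod r}\frac{\|c_i(d_i\,\cdot)\|}{|\sin(\pi jd_i/r)|}\ll(1+|\xi|)Br^{1+\ep}.\]
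With $c_r^\sharp$ in place of $c_r^\flat$, the left side is at most $rC_r$.

For $M^2\le t\le10^4M^2$, Mellin inversion gives $G_y(t)=(Z/M)\int\widetilde G_y(\xi)t^{i\xi}\,d\xi$, with $\widetilde G_y(\xi)\ll(1+|\xi|)^{-4}$ uniformly in $y$. Also, the pair $(jz^2,j)$ takes each value modulo $r$ at most $O(y^{1+\ep}/r)$ times. So the terms of \eqref{offdiag} with at least one factor $c_r^\flat$ contribute
\[\ll\frac{Z^{1+\ep}}M\sum_{r\le y_0}\frac{y_0}r\cdot\frac1r\cdot Br\,(Br+rC_r)\ll Z^\ep\bigl(M+\sqrt{ZM}\bigr)B^2.\]

In the remaining terms the exponential equals $1$, and their sum is
\begin{equation}\label{sharp}
\sum_{r\le y_0}\varphi(r)\sum_{n,n'}c_r^\sharp(n)\overline{c_r^\sharp(n')}\sum_{y\ge1,\ r\mid y}\frac{\varphi(y)}yG_y(nn').
\end{equation}
Insert $\varphi(y)/y=\sum_{k\mid y}\mu(k)/k$ and compare the sum over $y$ with an integral. The innermost sum becomes
\[\sqrt Z\sum_{k\le y_0}\frac{\mu(k)}{k\operatorname{lcm}(k,r)}\int_0^\infty G(u)\,du+O\left(\frac{Z^{1+\ep}}M\right).\]
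The first term is $O(Z^{1/2+\ep}/r)$ and does not depend on $n,n'$. Since $|\sum_nc_r^\sharp(n)|\le B$, it contributes $O(y_0Z^{1/2+\ep}B^2)=O(Z^\ep MB^2)$ to \eqref{sharp}. The second term contributes $O(Z^{1+\ep}B^2)$ by \eqref{Cr}. This proves the proposition when $M\le Z^{1-\eta}$.

\emph{Step 3: general $M$.} We enlarge the discriminant by the square of a prime, adapting a device used for quadratic characters by Heath-Brown \cite{HB} and Li \cite{Li}. Let $\ell\nmid\Delta(q)$ be prime. Each primitive vector $v$ lies in exactly one of the $\ell+1$ sublattices $\Lambda\subset\bZ^2$ of index $\ell$, and $\ell v$ is primitive in the other $\ell$. This accounts for all primitive vectors of these sublattices, so
\[\Phi_q(z;c)=\sum_\Lambda\Phi_{q|\Lambda}(z;c)-\ell\,\Phi_q(z;c(\ell^2\,\cdot)).\]
The form $q'=q|\Lambda$ has discriminant $\ell^2\Delta(q)$ and is not divisible by $\ell^2$. It is integral on at most two overlattices of index $\ell$, because each of these gives a projective zero modulo $\ell$ of the primitive part of $q'$. Let $\cS(D;c)$ be the sum of $\cS_q(c)$ over the classes of discriminant $D$. By Cauchy's inequality we conclude that
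\[\cS(D;c)\le4(\ell+1)\cS(\ell^2D;c)+2\ell^2\cS(D;c(\ell^2\,\cdot))\qquad(\ell\nmid D).\]

Take $P=C_\eta(Z+M)^\eta(1+M/Z)^{1/2}$ with $C_\eta$ large. Then $M\le(ZP^2)^{1-\eta}$ and $M/P^2\le Z^{1-\eta}$. Sum the last inequality over $Z\le\pm D\le2Z$ and over the primes $\ell\in[P,2P]$ not dividing $D$. Each $D$ has $\gg P/\log P$ such primes, and each integer occurs $O(\log(2ZP))$ times as $\ell^2D$. The case already proved applies to both terms on the right, and gives $\sum_D\cS(D;c)\ll(ZP^2)^{1+\ep}B^2$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Coefficient sums of dihedral $L$-functions}

Let $\cR$ be the set of non-trivial two-dimensional Artin representations of $\operatorname{Gal}(\overline\bQ/\bQ)$, up to isomorphism, whose image lies in the group $D_4\subset O_2(\bR)$. For $\rho\in\cR$, the function $L(s,\rho)$ is a Hecke $L$-function of a quadratic field or a product of two Dirichlet $L$-functions. Its only possible pole is a simple one at $s=1$. Let $\fq_\rho$ be the conductor, and write
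\[\frac{L(s,\rho)}{\zeta(2s)}=\sum_{n\ge1}\frac{\lambda_\rho(n)}{n^s},\qquad E_\rho(x)=\sum_{n\le x}\lambda_\rho(n)-r_\rho x,\]
where $r_\rho\ll\fq_\rho^\ep$ is the residue of this series at $s=1$. The function $\lambda_\rho$ is multiplicative and satisfies $\lambda_\rho(n)\ll n^\ep$.

For an integer $t\ne0$, let $\cR[t]$ consist of those $\rho\in\cR$ that are unramified at all $p\nmid2t$ and for which $\det\rho$ ramifies at an odd prime $p$ exactly when $v_p(t)$ is odd. We record two facts.

First, only $O(|t|^\ep)$ elements of $\cR$ are unramified at all $p\nmid2t$. Indeed, $D_4$ has a central series with three quotients of order two, and two lifts through one step differ by a quadratic character.

Second, $v_2(\fq_\rho)$ is bounded, and at an odd prime $p$ the image of inertia is cyclic, generated by a reflection or a rotation. So $v_p(\fq_\rho)=1$ if $\det\rho$ ramifies at $p$, and $v_p(\fq_\rho)\in\{0,2\}$ otherwise. Hence, for $\rho\in\cR[t]$, the odd part of $|t|/\fq_\rho$ is the square of an integer. This gives
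\begin{equation}\label{mult}
\#\{0<|t|\le Q:\rho\in\cR[t]\}\ll(Q/\fq_\rho)^{1/2},
\end{equation}
and this set is empty unless $\fq_\rho\ll Q$.

\begin{lemma}\label{fourth}
Let $Q\ge1$, and let $w$ satisfy $|w|\le1$ and be supported on at most $H$ integers in $[N,10N]$. Then
\[\sum_{\fq_\rho\le Q}\Bigl|\sum_nw(n)\lambda_\rho(n)\Bigr|^4\ll Q^{1/2}(Q+N^2)^{1+\ep}H^2(1+\|w\|)^2.\]
\end{lemma}

\begin{proof}
There are $O(Q^{1/2+\ep})$ representations in the sum with $\det\rho=1$, since the odd part of their conductor is a square. For these the trivial bound suffices.

Any other $\rho$ is induced from a Hecke character $\chi$ of the quadratic field cut out by $\det\rho$, and $\chi$ is trivial on $\bA_\bQ^\times$. So $\chi$ is a primitive character of the narrow class group of an order of discriminant $D$, where $|D|=\fq_\rho$. By the correspondence between forms and invertible ideals, $\lambda_\rho(n)=\sum_q\chi(q)r_q(n)$. Here $q$ runs over the primitive classes of discriminant $D$ that are not negative definite, and $r_q(n)$ counts proper representations modulo $\Aut(q)$. Therefore
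\[\sum_nc(n)\lambda_\rho(n)=\sum_q\chi(q)\int_{\Aut(q)\backslash\Omega_q}\Phi_q(z;c)\,dz.\]
By the class number formula, the domains of integration have total length $|D|^{1/2}L_D$. If $c$ has size at most $B$ at scale $M$, then Cauchy's inequality and Proposition \ref{variance} give
\begin{equation}\label{sieve}
\sum_{\fq_\rho\le Q,\ \det\rho\ne1}\Bigl|\sum_nc(n)\lambda_\rho(n)\Bigr|^2\ll Q^{1/2}(Q+M)^{1+\ep}B^2.
\end{equation}

Given $n_1,n_2$, write $n_2=gj$, where $g$ divides a power of $n_1$ and $(j,n_1)=1$. Then $\lambda_\rho(n_1)\lambda_\rho(n_2)=\lambda_\rho(g)\lambda_\rho(n_1j)$. Detecting the coprimality by M\"obius inversion, we get
\[\Bigl(\sum_nw(n)\lambda_\rho(n)\Bigr)^2=\sum_{g\le10N}\lambda_\rho(g)\sum_nc_g(n)\lambda_\rho(n),\qquad c_g=\sum_{n_1:\,g\mid n_1^\infty}\ \sum_{d\mid n_1}c_{g,n_1,d}.\]
Here $c_{g,n_1,d}$ is supported on multiples of $n_1d$, and $c_{g,n_1,d}(n_1dl)=\mu(d)w(n_1)w(gdl)$.

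Let $H_g$ be the number of $n_1$ in the support of $w$ with $g\mid n_1^\infty$. The support contains at most $H_g$ multiples of $g$, so $\sum_nc_g^+(n)\ll N^\ep H_g^2$. Also $c_g^+(n)\ll N^\ep$. Hence $c_g$ has size $O(N^\ep H_g(1+\|w\|))$ at scale $N^2/g$. Each $n_1$ is counted by $H_g$ for only $O(N^\ep)$ values $g\le10N$, so $\sum_gH_g\ll N^\ep H$. The lemma now follows from \eqref{sieve} and Minkowski's inequality.
\end{proof}

\begin{lemma}\label{Lmoment}
For real $t$ and $T=2+|t|$ we have $\sum_{\fq_\rho\le Q}|L(\frac12+it,\rho)|^4\ll Q^{3/2+\ep}T^{4+\ep}$.
\end{lemma}

\begin{proof}
Put $L^\flat(s)=(1-2^{-s})(1-2^{1-s})L(s,\rho)=\sum_nb_\rho(n)n^{-s}$. On the critical line $|L^\flat(s)|\asymp|L(s,\rho)|$. The function $2^s-3+2^{1-s}$ is invariant under $s\mapsto1-s$ and vanishes at $0$ and $1$. So $L^\flat$ has a functional equation of conductor $4\fq_\rho$, and its completion is entire.

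Apply the approximate functional equation \cite[Section 5.2]{IK} and a smooth partition of unity, and write the cut-off as a Mellin integral on the line with real part $\ep$. This gives
\[L^\flat(\tfrac12+it)\ll1+(QT)^\ep\sum_N\int_\bR e^{-\xi^2/2}\Bigl|\sum_nb_\rho(n)u(n)\Bigr|\,d\xi,\qquad u(x)=\frac{U(x/N)}{x^{1/2+\ep+i(t+\xi)}}.\]
Here $U$ is a fixed smooth function supported in $[1,2]$, and $N$ runs over powers of $\sqrt2$ with $1\ll N\le(Q^{1/2}T)^{1+\ep}$. The inner sum equals
\[\sum_{k\le\sqrt{2N}}\sum_n\lambda_\rho(n)u^\flat(k^2n),\qquad u^\flat(x)=u(x)-3u(2x)+2u(4x).\]
Since $\int u^\flat=0$, the bounded function $w=N^{1/2}u^\flat(k^2\,\cdot)$ has $\|w\|\ll T+|\xi|$. By Lemma \ref{fourth} with $H\ll N/k^2$, the $k$-th term has $\ell^4$-norm over $\rho$ at most $O(k^{-1}Q^{3/8+\ep}(T+|\xi|)^{1+\ep})$. Now use Minkowski's inequality.
\end{proof}

For $x\ge1$ put
\[\cE(t,x)=x^{1/2}+\sum_{\rho\in\cR[t]}\ \sup_{1\le y\le x}(x/y)^{1/2}|E_\rho(y)|.\]
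This is increasing in $x$, and is unchanged when $t$ is multiplied by a power of $2$.

\begin{proposition}\label{Emoment}
For $Q,C\ge1$ we have
\[\sum_{0<|t|\le Q}\cE(t,C)^4\ll(QC)^\ep\bigl(Q^{3/2}C^2+Q^{7/10}C^{18/5}\bigr).\]
\end{proposition}

\begin{proof}
On the right side the exponents of $Q$ exceed $\frac12$ and those of $C$ are at least $2$. By \eqref{mult} and dyadic subdivision, it therefore suffices to prove the same bound for
\[\sum_{\fq_\rho\le Q}\ \sup_{C\le x\le2C}|E_\rho(x)|^4.\]
We may assume that $C$ is large. Put $T=100(1+C^2/Q)^{1/5}$, and let $2^{j_0}$ be the largest power of two not exceeding $C/T$. Let $\Theta_\rho$ be the maximum of
\[\bigl|E_\rho((k-1)2^j)-2E_\rho(k2^j)+E_\rho((k+1)2^j)\bigr|\]
over $0\le j\le j_0$ and $C/2\le k2^j\le3C$. Each second difference is a sum as in Lemma \ref{fourth}, with $H=2^{j+1}$ and $\|w\|=4$. Summing over all $j,k$ gives
\begin{equation}\label{rough}
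\sum_{\fq_\rho\le Q}\Theta_\rho^4\ll Q^{1/2}(Q+C^2)^{1+\ep}C^2/T.
\end{equation}

Let $E_{\rho,j}$ be the piecewise linear function that agrees with $E_\rho$ at the multiples of $2^j$. Fix $x\in[C,2C]$ and consider the interval $[x-x/T,x+x/T]$. On it we have $E_\rho-E_{\rho,0}\ll(QC)^\ep$ and $|E_{\rho,j}-E_{\rho,j+1}|\le\Theta_\rho$ for $j<j_0$. The interval has length $O(2^{j_0})$, so $E_{\rho,j_0}$ is within $O(\Theta_\rho)$ of a linear function there. Since $\phi$ is even, it follows that
\[E_\rho(x)=\int E_\rho\bigl(x(1+u/T)\bigr)\phi(u)\,du+O\bigl((QC)^\ep(1+\Theta_\rho)\bigr).\]
The integral equals
\[\frac1{2\pi i}\int_{(1/2)}\frac{L(s,\rho)}{\zeta(2s)}\,\frac{x^s}s\Bigl(\int(1+u/T)^s\phi(u)\,du\Bigr)ds.\]
The inner integral is $O((1+|s|/T)^{-10})$, and $1/\zeta(2s)\ll\log(2+|s|)$. By Lemma \ref{Lmoment} and Minkowski's inequality, this term contributes $O((QC)^\ep Q^{3/2}C^2T^4)$ to the fourth moment. By our choice of $T$, both this and \eqref{rough} are $O((QC)^\ep Q^{3/2}C^2(1+C^2/Q)^{4/5})$.
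\end{proof}

H\"older's inequality gives the form in which we shall use this estimate.

\begin{corollary}\label{holder}
Let $k\geq1$, $1\le Q\le\min(Z,(kZ)^{2/3})$ and $\xi(t)\ge0$. Then
\[\sum_{Q\le|t|<2Q}\xi(t)\,\cE(t,16Z/Q)\ll k^{5/12}Z^{11/12+\ep}\Bigl(\frac1Q\sum_{Q\le|t|<2Q}\xi(t)^{4/3}\Bigr)^{3/4}.\]
\end{corollary}

\begin{proof}
With $C=Z/Q$ we have
\[Q^{3/4}\bigl(Q^{3/8}C^{1/2}+Q^{7/40}C^{9/10}\bigr)=Z^{1/2}Q^{5/8}+Z^{9/10}Q^{1/40}\le2k^{5/12}Z^{11/12}.\qedhere\]
\end{proof}

\section{Enumerating orthogonal pairs with one discriminant fixed}

\subsection{Non-square discriminants}
Fix a non-square discriminant $D$. In this subsection we sum over classes of orthogonal pairs $(g,g')$ in which $g$ is primitive of discriminant $D$ and $\Delta(g')$ has a prescribed sign. This sign is positive if $D<0$. We consider three weights $W(g,g')$, each with associated integers $d$ and $t$. Each weight is zero when its condition fails.

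\begin{enumerate}[(a)]
\item $W=\chi_a(g)$ if $g$ is admissible. Here $D$ is odd or divisible by $16$, $a\mid m(g)$, $d=1$ and $t=D$.
\item $W=\chi_a(g')$ if $g'$ is admissible of a prescribed type and $d\mid m(g')$. Here $a\mid d$ and $t=aD$.
\item $W=1$ if $g'$ is primitive. Here $d=1$ and $t=D$.
\end{enumerate}

\begin{proposition}\label{fixedD}
In each case there is a number $c_W$ such that, for $x\ge1$ and $0<y\le x$,
\[\sum_{|\Delta(g')|\le dy}W(g,g')=c_W\,dy+O\bigl(|Ddx|^\ep(d,D)^{1/2}\cE(t,x)\bigr).\]
The implied constant depends only on $\ep$. The formula remains true if we omit the terms with $\Delta(g')$ in a bounded number of classes modulo squares.
\end{proposition}

\begin{proof}
The last statement follows from the first and Lemma \ref{upper}(ii).

Let $K=\bQ(\sqrt D)$ and let $\cO$ be its order of discriminant $D$. Write $\widehat K^\times$ for the finite ideles and $\widehat\cO=\prod_p\cO_p$. Given $\tau\in\widehat K^\times$, a sign $\sigma$ and $\theta\in K^\times$, give the ideal $\fa=K\cap\tau\widehat\cO$ a basis of orientation $\sigma$, and consider on $\fa$ the forms
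\[g=\sigma\Nm(\cdot)/\Nm\fa,\qquad g'=g_\theta.\]
Primitive classes of discriminant $D$ correspond to oriented invertible ideal classes, and their automorphisms to units of norm one (see \cite{Bha}). So the classes of pairs $(g,g')$, with $g'$ allowed to be rational, correspond bijectively to the elements of the group
\[\cG=\bigl(\widehat K^\times/\widehat\cO^\times\times\{\pm1\}\times K^\times\bigr)\big/\{(z,\sgn\Nm z,z^{-2}):z\in K^\times\}.\]
We have $\Delta(g')=\Nm\theta\cdot(\Nm\fa)^2$. Over $\bZ_p$, the form $g'$ is $\GL_2(\bZ_p)$-equivalent to the form $g_{\theta\tau_p^2}$ on $\cO_p$.

Let $U_p=(\cO_p^\times)^2$ for $p\mid2t$, let $U_p=\cO_p^\times$ otherwise, and put $U=\prod_pU_p$. Consider the homomorphism
\[\varpi:\cG\to\widehat K^\times/U,\qquad(\tau,\sigma,\theta)\mapsto\theta\tau^2.\]
For an element of the kernel, the class of $\tau$ lies in $\Pic(\cO)[2]$, and $\tau$ determines $\theta$ up to a unit. So $|\ker\varpi|\le8|\Pic(\cO)[2]|\ll|D|^\ep$ by genus theory. The cokernel has order at most $|\Pic(\cO)[2]|\,[\widehat\cO^\times:U]\ll|t|^\ep$.

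Include the sign condition and the integrality of $g'$ in $W$. Then $W=\Xi\cdot(\Psi\circ\varpi)$, with the following two factors.
\begin{itemize}
\item $\Psi=\prod_p\Psi_p$ contains the $p$-adic conditions on $g'$, and also $\chi_a(g')$ in case (b). Each $\Psi_p$ is $U_p$-invariant, bounded by $1$ and supported in $\cL_p\subset\cO_p$.
\item $\Xi$ contains the real conditions and everything that concerns $g$. It is a bounded linear combination of $O(1)$ characters $\xi$ of $\cG$ with $\xi^2=1$. These are products of signs of $\theta$ and, in case (a) only, genus characters of $g$. Among the latter we include $\sigma$ when $D<0$.
\end{itemize}
By orthogonality of characters,
\[\sum_{\varpi(\gamma)=z}\xi(\gamma)=\frac{|\ker\varpi|}{|\coker\varpi|}\sum_{\psi\circ\varpi=\xi}\psi(z),\]
where $\psi$ runs over characters of $\widehat K^\times/U$. Hence $\sum W(g,g')|\Delta(g')|^{-s}$ is a linear combination, with coefficients of total size $O(|D|^\ep)$, of Euler products
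\[\prod_pZ_p(s),\qquad Z_p(s)=\sum_{z\in K_p^\times/U_p}\Psi_p(z)\psi(z)|\Nm z|_p^s.\]

On $K^\times$, each $\psi$ is a product of signs. So $\psi$ is the finite part of a Hecke character, which is unramified at $p\nmid2t$. We have $\psi^4=1$ in case (a), and $\psi^2=1$ in the other cases. For odd $p$ and $u\in\bZ_p^\times$,
\[\Psi_p(uz)=\left(\frac up\right)^{v_p(t/D)}\Psi_p(z).\]
Thus $Z_p=0$ unless $\psi$ restricts to this character on $\bZ_p^\times$. In case (a), $\Psi_2$ is also invariant under $\bZ_2^\times$, so we may assume that $\psi$ is trivial on $\bA_\bQ^\times$. In every case $\rho=\Ind_K^\bQ\psi$ therefore has image in $D_4$. Its determinant is the product of $\psi|_{\bA_\bQ^\times}$ and the quadratic character of $K$, so $\rho\in\cR[t]$.

If $p\nmid2dD$, then $Z_p(s)$ is the local factor of $L(s,\rho)$, multiplied by $1\pm p^{-2s}$ in cases (b) and (c). If $p\mid2dD$, then $Z_p$ involves only $z$ with $j=v_p(\Nm z)\ge v_p(d)$. The number of terms with given $j$ is $O((j+1)(p^j,D)^{1/2})$. Indeed, $[\cO_p^\times:U_p]$ is bounded, and primitive ideals of norm $p^i$ are given by the roots $b\bmod 2p^i$ of $b^2\equiv D\pmod{4p^i}$. Consequently
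\[d^s\prod_pZ_p(s)=\frac{L(s,\rho)}{\zeta(2s)}\sum_{j\ge1}\frac{P(j)}{j^s},\qquad\text{where}\quad\sum_{j\ge1}\frac{|P(j)|}{j^{1/2+\ep}}\ll|dD|^\ep(d,D)^{1/2}.\]
The sum of the coefficients of this series up to $y$ is
\[r_\rho y\sum_j\frac{P(j)}j+\sum_jP(j)E_\rho(y/j).\]
Finally $E_\rho(y/j)\ll|tx|^\ep j^{-1/2-\ep}\cE(t,x)$ for all $j\geq1$; for $j>y$ this holds because $E_\rho(y/j)=-r_\rho y/j$. The proposition follows.
\end{proof}

Put $\delta(D)=L_D$ for odd $D$ and $\delta(D)=2L_D$ for even $D$. Put $\kappa_m=1$ if $|m|$ is a square and $\kappa_m=2$ otherwise. Let $\omega=\frac12$ if the form required to be admissible has negative discriminant, and $\omega=1$ otherwise.

\begin{lemma}\label{density}
The constants $c_W$ satisfy the following.
\begin{enumerate}[\rm(a)]
\item Write $m=m(g)$. If $a=1$, then $c_W=\omega\delta(D)$ for odd $D$ and $c_W=\omega\delta(D)/\kappa_m$ for even $D$. If $|m|=k^2ab$ and neither $a$ nor $b$ is a square, then $c_W=0$.
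\item If $a$ is not a square, then $c_W=0$. If $d=1$, then $c_W=8\pi^{-2}\omega\delta(D)\varrho$, where $\varrho$ is given by the table
\[\begin{array}{c|cccc}
D\bmod16&1,9&5,13&0,4&8,12\\\hline
\text{odd type}&0&0&1/2&1/2\\
\text{even type}&1/8&0&1/16&0
\end{array}\]
\item We have $c_W=\delta(D)/\zeta(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{Emoment}, $\cE(t,x)\ll_tx^{9/10+\ep}$. So we may find $c_W$ by letting $y\to\infty$ with the other parameters fixed.

For each class $g$ we count the points $\theta$ of a lattice in sectors, modulo squares of units of norm one. Without any weight, the number with $|\Delta(g')|\le y$ is asymptotic to
\[\frac{4\pi y}{|\cO^\times|\sqrt{|D|}\,[\cO:\cL]}\quad(D<0),\qquad\frac{4y\log\ep_D}{\sqrt D\,[\cO:\cL]}\quad(D>0),\]
where $\ep_D>1$ is the least unit of norm one. We sum over $g$, including the negative definite classes. By the class number formula the total density is $4L_D/[\cO:\cL]=\delta(D)$, and it is shared equally among the classes. So in case (a), $c_W/\delta(D)$ is the mean of $W$ over the classes $g$. In the other cases it is the real proportion times the product of the means of $\Psi_p$ on $\cL_p$. This proves (c).

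For (a), the admissible classes form a subgroup of the class group. Suppose that $D=16m$. A class that is not negative definite and has odd values $3\bmod4$ exists exactly when $\left(\frac mp\right)=1$ for some prime $p\equiv3\pmod4$. This happens exactly when $-m$ is not a square, which gives the value for $a=1$. If neither $a$ nor $b$ is a square, choose a prime $p\equiv1\pmod4$, not dividing $m$, with $\left(\frac ap\right)=\left(\frac bp\right)=-1$. Then $\left(\frac mp\right)=1$, so $p$ is represented by an admissible form of discriminant $D$, and $\chi_a=-1$ on it. Hence the mean is zero.

For (b), if $v_p(a)$ is odd, then multiplying $g'$ by a suitable $p$-adic unit (by $5$ if $p=2$) changes the sign of $\Psi_p$, so its mean is zero. If $d=1$, then the real condition gives $\omega$, primitivity at the odd primes gives $8/\pi^2$, and $\varrho$ is the mean of $\Psi_2$. The condition on odd values in the even type keeps exactly one of $\pm g'$.

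For odd $D$ we have $\theta=2\theta'$ with $\theta'\in\cO_2$, so the odd type does not occur. The even type requires $\theta'\notin2\cO_2$ and $4\mid\Nm\theta'$. This has proportion $\frac14$ if $2$ splits, and $0$ otherwise. For even $D$, write $\theta=u+v\sqrt D$ with $u,v\in\bZ_2$. The odd type means that $u$ is odd. The even type requires $u$ even, $v$ odd and $(u/2)^2\equiv D/4\pmod4$. This has proportion $\frac18$ if $D\equiv0,4\pmod{16}$, and $0$ otherwise.
\end{proof}

\subsection{Square discriminants}
Put $\cD(x)=x(\log x+2\gamma_0-1)$, where $\gamma_0$ is Euler's constant. The primitive classes of discriminant $k^2$ are represented by the forms $x(rx+ky)$ with $r\in(\bZ/k\bZ)^\times$, and their automorphism groups are $\{\pm1\}$.

\begin{lemma}\label{split}
Let $g$ be primitive of discriminant $k^2$, and let $Z\ge1$. Uniformly in $k$,
\[\#\{g'\in g^\perp:0<\pm\Delta(g')\le Z\}=O(Z^{1/2})+\begin{cases}2\cD(Z/4)/k&\text{if $k$ is odd},\\ \cD(Z)/k&\text{if $k$ is even}.\end{cases}\]
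\end{lemma}

\begin{proof}
Let $(r,l)=1$. The number of solutions of $0<\pm x(rx+ly)\le Z$ is twice the number of positive integers $u,v$ with $uv\le Z$ and $v\equiv\pm ru\pmod l$. By the hyperbola method this is $2\cD(Z)/l+O(Z^{1/2})$. Now apply Lemma \ref{perp} to $g^\perp$, which gives $l=k$ or $l=2k$.
\end{proof}

\begin{proposition}\label{squarem}
For $i=1,2$, the classes in which $m$ is a square contribute $\cM(Y)+O(Y^{3/4+\ep})$ to $N^{(i)}(X)$, where
\begin{equation}\label{Mdef}
\begin{split}
\cM(Y)&=\frac{\cD(Y/4)}2+\frac{\cD(Y)}{16}+\sum_{k\text{ odd}}\frac{\varphi(k)}{2k}\cD\Bigl(\frac Y{4k^2}\Bigr)+\sum_{k\ge1}\frac{\varphi(2k)}{16k}\cD\Bigl(\frac Y{k^2}\Bigr)\\
&=\Bigl(\frac5{28}\fz+\frac3{16}\Bigr)Y\log Y+B^\star Y.
\end{split}
\end{equation}
The second equality defines the constant $B^\star$.
\end{proposition}

\begin{proof}
Let $m=k^2$. The admissible classes of odd type occur for odd $k$, and are the forms $x(rx+ky)$. Those of even type are the forms $x(rx+4ky)$ with $r\equiv1\pmod4$. In both cases $\nu(q)=\prod_{p\mid k}(1+(\frac rp))$ has mean $1$. So $\sum\nu(q)$ equals $\varphi(k)$ and $\varphi(4k)/2=\varphi(2k)$ respectively.

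For $k\le Y^{1/4}$ we apply Proposition \ref{mass} and Lemma \ref{split} with $Z=Y/k^2$. This gives the terms of the two series, with total error $O(Y^{3/4})$. Larger $k$ contribute $O(Y^{3/4+\ep})$ by Lemma \ref{upper}(i), and so do the tails of the series. By Lemma \ref{upper}(iii) we may ignore the classes for which $|mn|$ is a square. By Lemma \ref{types}, the others are irreducible and have mass $1$, except that those with $k=1$ have mass $\frac12$. This accounts for the first two terms of $\cM(Y)$. The leading coefficient follows from
\begin{equation}\label{phisum}
\sum_{k\text{ odd}}\frac{\varphi(k)}{k^3}=\frac67\fz,\qquad\sum_{k\text{ even}}\frac{\varphi(k)}{k^3}=\frac17\fz.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{MT}}

Fix $i$, and let $\sigma,\sigma'$ be the signs of $m,n$ given by Lemma \ref{types}. Thus $\omega=\frac12$ if $i=0$ and $\omega=1$ otherwise. Let $\sum^\flat$ denote summation over classes of orthogonal pairs $(q,h)$ such that $q$ is admissible, $m=m(q)$ and $n=\Delta(h)$ are non-squares of these signs, and $|mn|\le Y$.

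The only admissible class with $m=-1$ is $x^2+4y^2$, and for it $n$ runs over the values of $s^2+16t^2$. The corresponding quartic forms have total mass $\pi Y/16+O(Y^{1/2})$, and by Lemma \ref{types} this mass must be counted twice. Hence Propositions \ref{mass} and \ref{squarem}, with Lemmas \ref{types} and \ref{upper}(iii), give
\begin{equation}\label{start}
N^{(i)}(X)=\frac14\sideset{}{^\flat}\sum\nu(q)+O(Y^{3/4+\ep})+\begin{cases}\pi Y/16&\text{if }i=0,\\ \cM(Y)&\text{if }i=1,2.\end{cases}
\end{equation}

Checking one prime at a time, we have
\[\nu(q)=\sum_{|m|=k^2ab}\mu(k)\chi_a(q),\]
and $\chi_a(q)=\chi_b(q)$ by \eqref{recip}. The terms in which $a$ is a square add up to $\sum_{l^2\mid m}\sum_{k\mid l}\mu(k)=1$, and the same holds for $b$. Terms in which both are squares occur only if $|m|$ is a square, and then they also add up to $1$. Thus
\begin{equation}\label{nusplit}
\nu(q)=\kappa_m+\nu'(q),\qquad\nu'(q)=\sum_{\substack{|m|=k^2ab\\a,b\text{ not squares}}}\mu(k)\chi_a(q).
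\end{equation}

\subsection{The oscillating terms}

\begin{lemma}\label{osc}
We have $\sum^\flat\nu'(q)\ll Y^{11/12+\ep}$.
\end{lemma}

\begin{proof}
By symmetry, the whole sum is the sum over $a\le b$ plus the sum over $a<b$. We treat these two in the same way, dividing each into two ranges.

\emph{The range $|n|\ge b$.} Fix $k,a,b$ and the type of $q$. Then $|n|$ runs over the interval $[b,Y/|m|]$, with square $n$ omitted. Since $b\ge|m|^{1/2}/k$, this is empty unless $|m|\le(kY)^{2/3}$. Apply Proposition \ref{fixedD}(a) to $(g,g')=(q,h)$. Here $c_W=0$ by Lemma \ref{density}, so the inner sum is $O(Y^\ep\cE(m,Y/|m|))$. Each $m$ arises from $O(Y^\ep)$ pairs $(a,b)$. We divide $|m|$ into dyadic ranges and use Corollary \ref{holder}, with $Z=Y$ and with $\xi$ the indicator function of the multiples of $k^2$. The total is
\[\ll\sum_kk^{5/12}k^{-3/2}Y^{11/12+\ep}\ll Y^{11/12+\ep}.\]

\emph{The range $|n|<b$.} Write $h=lg$ with $l\ge1$ and $g$ primitive of discriminant $D$. Fix $k,l,a,D$ and the type of $q$, and put $Z=Y/(kl)^2$. Then $b$ runs over an interval ending at $Z/(a|D|)$, with at most two classes modulo squares omitted. Since $a|D|\le b^2$, this is empty unless $a|D|\le Z^{2/3}$. Apply Proposition \ref{fixedD}(b) to $(g,g')=(g,q)$ with $d=k^2a$. Again $c_W=0$, so the inner sum is
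\[\ll Y^\ep(k^2a,D)^{1/2}\,\cE\bigl(aD,16Z/(a|D|)\bigr).\]
Put $\xi(t)=\sum_{aD=t}(k^2a,D)^{1/2}$. For $Q\le Z^{2/3}$ we have
\[\sum_{0<|t|<2Q}\xi(t)^{4/3}\ll Y^\ep\sum_{a<2Q}\ \sum_{0<|D|<2Q/a}(k^2a,D)\ll Y^\ep Q.\]
By Corollary \ref{holder}, with its parameter $k$ equal to $1$, the sum over $a,D$ is $O(Y^\ep Z^{11/12})$. The lemma follows since $\sum_{k,l}(kl)^{-11/6}$ converges.
\end{proof}

\subsection{Summing the main terms}
It remains to evaluate $\frac14\sum^\flat\kappa_m$. For $|m|\le|n|$ we fix $m$ and apply Proposition \ref{fixedD}(a) with $a=1$. For $|m|>|n|$ we fix $n=l^2D$ as above and apply Proposition \ref{fixedD}(b) with $d=1$. In this second range, Lemma \ref{upper}(ii) allows us to replace $\kappa_m$ by $2$. The error terms are bounded by the sums in the proof of Lemma \ref{osc} with $k=a=1$. By Lemma \ref{density} we obtain
\begin{equation}\label{mainsum}
\frac14\sideset{}{^\flat}\sum\kappa_m=\sum_{j\le\sqrt Y}\bigl(\alpha(\sigma j)+\beta(\sigma'j)\bigr)\Bigl(\frac Yj-j\Bigr)+O(Y^{11/12+\ep}).
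\end{equation}
Here $\alpha$ and $\beta$ vanish on squares, and otherwise
\[\alpha(m)=\frac\omega2\bigl(L_{4m}+\mathbf 1_{m\equiv1\,(4)}L_m\bigr),\qquad\beta(n)=\frac{8\omega}{\pi^2}\sum_{n=l^2D}\iota(D)L_D.\]
The last sum is over discriminants $D$, and $\iota(D)=1,0,\frac32,\frac12$ in the four columns of the table in Lemma \ref{density}. In computing $\beta$, the density of the even type is multiplied by $16$, because $\Delta(q)=16m$ for that type.

\begin{lemma}\label{meanL}
Let $r\equiv0,1\pmod4$ and $Z\ge1$. Summing over non-square $D\equiv r\pmod{16}$, we have
\[\sum_{0<\pm D\le Z}L_D=\frac{6\fz}7\Bigl(1-\frac12\Bigl(\frac r2\Bigr)\Bigr)^{-1}\frac Z{16}+O(Z^{1/2+\ep}).\]
\end{lemma}

\begin{proof}
Remove the Euler factor at $2$. By the P\'olya--Vinogradov inequality, the rest of $L_D$ is $\sum_{j\le Z,\,j\text{ odd}}(\frac Dj)j^{-1}+O(Z^{-1/2+\ep})$. We may now restore the square $D$ at a cost $O(Z^{1/2+\ep})$, and sum over $D$ first. The non-square $j$ contribute $O(Z^{1/2+\ep})$, again by P\'olya--Vinogradov. For $j=k^2$ the sum over $D$ is $Z\varphi(k)/(16k)+O(k^\ep)$. Now use \eqref{phisum}.
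\end{proof}

By Lemma \ref{meanL}, the mean values of $\alpha(\sigma j)$ and $\beta(\sigma'j)$ are respectively
\[\frac\omega2\cdot\frac{6\fz}7\Bigl(1+\frac13\Bigr)\qquad\text{and}\qquad\frac{8\omega}{\pi^2}\,\zeta(2)\cdot\frac{6\fz}7\cdot\frac{4+3+1}{16}.\]
Both are equal to $A=\frac47\omega\fz$, and in both cases the sum over $j\le Z$ is $AZ+O(Z^{1/2+\ep})$. Hence the limit
\[C_i=\lim_{Z\to\infty}\Bigl(\sum_{j\le Z}\frac{\alpha(\sigma j)+\beta(\sigma'j)}j-2A\log Z\Bigr)\]
exists. By partial summation, the sum on the right of \eqref{mainsum} is
\[AY\log Y+(C_i-A)Y+O(Y^{3/4+\ep}).\]
We combine this with \eqref{start}, \eqref{nusplit}, Lemma \ref{osc} and \eqref{Mdef}. The leading constants are $A_0=\frac27\fz$ and $A_1=A_2=(\frac47+\frac5{28})\fz+\frac3{16}$, and the secondary constants are
\begin{equation}\label{Bi}
B_0=C_0-\frac27\fz+\frac\pi{16},\qquad B_i=C_i-\frac47\fz+B^\star\quad(i=1,2).
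\end{equation}
Since $Y^{11/12}\ll X^{11/36}$, Theorem \ref{MT} is proved. \qed

\begin{remark}\label{lindelof}
The Lindel\"of hypothesis for the functions $L(s,\rho)$ with $\rho\in\cR$ gives $\cE(t,x)\ll|tx|^\ep x^{1/2}$. Using this in place of Corollary \ref{holder} reduces the error term to $O(Y^{5/6+\ep})=O(X^{5/18+\ep})$.
\end{remark}

\section{Proof of Theorems \ref{MT2} and \ref{MT3}}

\subsection{Proof of Theorem \ref{MT2}}
By Proposition \ref{mass} and Lemma \ref{upper}(iii), there are $O(Y^{1/2+\ep})$ classes for which $|mn|$ is a square. Among the other classes, Lemma \ref{types} shows that the reducible ones are those with $n$ a square, and that these have mass $1$. This settles the case $i=2$, where $n<0$.

The integer $n$ is a square exactly when $\widetilde F=lgg'$, where $l\ge1$ and $(g,g')$ is an orthogonal pair of primitive forms. By \eqref{resolvent} we then have $I(F)=\frac34l^2\Delta(g)\Delta(g')$. Each $F$ comes from four triples $(l,g,g')$, and $\Gamma$ acts freely on triples. So the required mass is $\frac18$ times the number of $\SL_2(\bZ)$-classes of triples with $l^2|\Delta(g)\Delta(g')|\le4Y$. The signs of the two discriminants are $(+,+)$ for $i=0$, and $(+,-)$ or $(-,+)$ for $i=1$.

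Fix the signs and $l$, put $Z=4Y/l^2$, and suppose first that neither discriminant is a square. We fix the discriminant of smaller absolute value, and apply Proposition \ref{fixedD}(c) and Corollary \ref{holder}. Up to $O(Z^{11/12+\ep})$, the number of classes is a sum of two expressions
\[\frac1{\zeta(2)}\sum_{0<\pm D\le\sqrt Z}\delta(D)\Bigl(\frac Z{|D|}-|D|\Bigr),\]
taken over non-square discriminants. By Lemma \ref{meanL}, $\sum_{0<\pm D\le x}\delta(D)=\frac57\fz x+O(x^{1/2+\ep})$. So the number of classes is $\frac{5\fz}{7\zeta(2)}Z\log Z+cZ+O(Z^{11/12+\ep})$ for some constant $c$. Summing over $l$, each sign pattern contributes the mass
\[\tfrac5{14}\fz\,Y\log Y+c'Y+O(Y^{11/12+\ep}).\]

Next consider the triples in which $\Delta(g)$ is a square and $\Delta(g')$ has a given sign. We count the forms $lg'\in g^\perp$ by Lemma \ref{split}, truncating as in the proof of Proposition \ref{squarem}. Up to $O(Y^{3/4+\ep})$, the mass is
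\[\frac18\sum_{k\text{ odd}}\frac{2\varphi(k)}k\cD\Bigl(\frac Y{k^2}\Bigr)+\frac18\sum_{k\text{ even}}\frac{\varphi(k)}k\cD\Bigl(\frac{4Y}{k^2}\Bigr)=\frac27\fz\,Y\log Y+c''Y.\]
The same holds with $g$ and $g'$ interchanged. Triples in which both discriminants are squares contribute $O(Y^{1/2+\ep})$. The leading coefficient is therefore $(\frac5{14}+\frac47)\fz=\frac{13}{14}\fz$ for $i=0$, and $(\frac57+\frac47)\fz=\frac97\fz$ for $i=1$. \qed

\subsection{Proof of Theorem \ref{MT3}}
The Hessian of $F$ is proportional to $f^2$, where $f$ is the primitive form spanning the kernel of $\widetilde F$. Indeed, all non-singular forms with $J=0$ are $\GL_2(\bC)$-equivalent, so it suffices to check this for $x^4+y^4$, where $f=xy$. Since $\Delta(f)$ is $m$ or $4m$, the form $f$ is reducible exactly when $m$ is a square. Proposition \ref{squarem} now gives $M(X)=2\cM(Y)+O(Y^{3/4+\ep})$. \qed

\end{document}
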